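\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Mal}{Mal}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\pr}{pr}
\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\OO}{\mathbb O}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}

\title[Isomorphism can be $\Delta^1_1$]{Isomorphism of uncountable structures can be $\Delta^1_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $\kappa^{<\kappa}=\kappa>\omega$, then the isomorphism relation of an unstable theory on models of size $\kappa$ is not $\Delta^1_1$. We show that without the cardinal arithmetic this non-structure theorem can fail for all theories at once. For every regular uncountable cardinal $\kappa$ of $L$ there is a cofinality preserving extension, satisfying $2^\omega=2^\kappa=\kappa^+$, in which isomorphism of structures of size $\kappa$ is $\kappa$-$\Delta^1_1$ and a $\kappa$-$\Delta^1_1$ function picks a representative of each isomorphism class. In the other direction, isomorphism of structures of size $\aleph_1$ is $\omega_1$-$\Sigma^1_1$-complete if $\mathfrak b=\omega_1$ or $\mathfrak p>\omega_1$. So its complexity is independent of ZFC together with $2^\omega=2^{\omega_1}=\omega_2$.
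\end{abstract}

\maketitle

\section{Introduction}

We study the complexity of isomorphism between structures of a regular uncountable cardinality $\kappa$ when $\kappa^{<\kappa}>\kappa$. If two such structures are isomorphic, then an object of size $\kappa$ witnesses this. The relation is $\Delta^1_1$ if non-isomorphism also has witnesses of size $\kappa$. This is a very generous notion of classifiability, so its failure is a strong form of non-structure.

Under $\kappa^{<\kappa}=\kappa$ this failure is one of the basic results of Generalized Descriptive Set Theory. Hyttinen and Tuuri \cite{HT} constructed non-isomorphic models of unstable theories that long Ehrenfeucht--Fra\"iss\'e games cannot tell apart. Mekler and V\"a\"an\"anen \cite{MV} connected such games with $\Delta^1_1$ orbits. Friedman, Hyttinen and Kulikov \cite{FHK} proved that the isomorphism relation of an unstable theory is never $\Delta^1_1$. In $L$ there are even $\Sigma^1_1$-complete isomorphism relations \cite{HK}.

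Hyttinen, Moreno and V\"a\"an\"anen \cite{HMV} set out to free this theory from cardinal arithmetic. They developed the classes $\kappa$-Borel, $\kappa$-$\Sigma^1_1$ and $\kappa$-$\Delta^1_1$ for the purpose, and proved in ZFC that the isomorphism relation of a non-classifiable theory is not $\kappa$-Borel. Their first open question concerns models of size $\aleph_1$ when $2^\omega=2^{\omega_1}=\omega_2$.

Our main result, Theorem~\ref{main}, shows that one level above the Borel sets some extra hypothesis is unavoidable. \emph{It is consistent that a sequence which is $\Sigma_1$-definable over $H(\kappa^+)$ lists every structure of size $\kappa$ exactly once up to isomorphism.} In such a universe every countable theory, stable or not, has a $\kappa$-$\Delta^1_1$ isomorphism relation and $\kappa$-$\Delta^1_1$ canonical forms. No large cardinals are needed.

The plan is to choose the representatives one at a time and to mark each of them by forcing. The difficulty is that the marking may itself create isomorphisms between structures already chosen. We overcome it by using the fact that isomorphisms are closed under the Mal'tsev operation $(f_1,f_2,f_3)\mapsto f_3\circ f_2^{-1}\circ f_1$. With its help, structures that our marking forcings can make isomorphic can also be made isomorphic by a forcing that marks nothing.

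Forcing isomorphisms between models of a given theory was studied in \cite{BLS}. The closest consistency results known to us make the non-stationary ideal $\Delta_1$-definable \cite{FWZ,Ho1} or give $\Sigma^1_1$-separation at $\omega_1$ under CH \cite{Ho2}. From that work we borrow stationary coding and the scheme of writing information into blocks of a definable independent sequence. The way we use the Mal'tsev identities is familiar from finite constraint satisfaction \cite{BuD}. Our absoluteness arguments are modelled on Souslin forcing \cite{JS} and on the rank analysis of Hechler forcing \cite{BaD}.

Section 2 fixes the definitions. In Section 3 we show that non-structure does survive in many universes where $\kappa^{<\kappa}>\kappa$. For example, isomorphism of structures of size $\aleph_1$ is $\omega_1$-$\Sigma^1_1$-complete both in the Cohen model and under $\mathrm{MA}_{\omega_1}$. Section 4 introduces the marking forcings and Section 5 the forcings that add isomorphisms. Section 6 contains the proof of the main theorem and its consequences.

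\section{$\kappa$-$\Sigma^1_1$ and $\kappa$-$\Delta^1_1$}

Throughout, $\kappa$ is regular and uncountable. We give $\kappa^\kappa$ and its finite powers the product topology, with $\kappa$ discrete.

\begin{defn}
The \emph{$\kappa$-Borel} sets form the least class that contains the open sets and is closed under complements and unions of size $\kappa$. A set is \emph{$\kappa$-$\Sigma^1_1$} if it is the projection of a $\kappa$-Borel set, and \emph{$\kappa$-$\Delta^1_1$} if both it and its complement are $\kappa$-$\Sigma^1_1$. A $\kappa$-$\Sigma^1_1$ set is \emph{complete} if every $\kappa$-$\Sigma^1_1$ subset of $\kappa^\kappa$ is a continuous preimage of it.
\end{defn}

These are the classes of \cite[Sections 2 and 3]{HMV}, and they are the usual ones when $\kappa^{<\kappa}=\kappa$. By $\Sigma_1$ we always mean $\Sigma_1$-definable over $H(\kappa^+)$ with parameters. Recall that $\Sigma_1$ relations are closed under bounded quantification. The next lemma is well known when $\kappa^{<\kappa}=\kappa$, see \cite{Lu}.

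\begin{lemma}\label{sigma}
For $A\subseteq\kappa^\kappa$ the following are equivalent.
\begin{enumerate}
\item $A$ is $\kappa$-$\Sigma^1_1$.
\item $A$ is the projection of a closed set.
\item $A$ is $\Sigma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class of projections of closed sets contains the basic clopen sets and their complements. It is closed under projections, $\kappa$-unions and $\kappa$-intersections. So (1) implies (2). A closed set is determined by a set of finite functions, so (2) implies (3).

Suppose $A$ is defined by the $\Sigma_1$ formula $\varphi(\eta,p)$. Then $\eta\in A$ if and only if there are a well-founded extensional relation $E$ on $\kappa$ and points $a,b$ collapsing to $\eta,p$ such that $(\kappa,E)\models\varphi(a,b)$. First order satisfaction is $\kappa$-Borel. So is ``$a$ collapses to $s$'', by $\in$-induction on $s\in H(\kappa^+)$, and hence so is ``$a$ collapses to $\eta$'' as a condition on $(E,\eta)$. As in \cite[Section 5]{HMV}, well-foundedness is $\kappa$-Borel too. It says that for all $a<\delta<\kappa$ there is $\rho<\kappa$ such that $a$ has rank less than $\rho$ in $E\res\delta$, and the last condition is $\kappa$-Borel by induction on $\rho$.
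\end{proof}

Since $\Sigma_1$-satisfaction is $\Sigma_1$, there is a universal $\kappa$-$\Sigma^1_1$ set. So complete sets exist, and by diagonalization they are not $\kappa$-$\Delta^1_1$.

\begin{defn}
Fix a relational vocabulary $\{Q_m\mid m<\omega\}$ with infinitely many symbols of each arity, and a bijection $\pi:\kappa^{<\omega}\to\kappa$. For $\eta\in\kappa^\kappa$, the structure $M_\eta$ has domain $\kappa$, and $Q_m(\bar a)$ holds in it if $\eta(\pi(m,\bar a))>0$. We write $\cong$ for $\{(\eta,\eta')\mid M_\eta\cong M_{\eta'}\}$ and $\Orb(M)$ for $\{\eta\mid M_\eta\cong M\}$. For a first order theory $\mathcal T$, the relation $\cong_{\mathcal T}$ is the restriction of $\cong$ to the $\kappa$-Borel set of codes of models of $\mathcal T$.
\end{defn}

All these sets are $\kappa$-$\Sigma^1_1$. Other countable vocabularies are handled by replacing functions with their graphs and leaving unused symbols empty.

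\section{Orbits of uncountable models: the non-structure case}

As usual, $\mathfrak b$ is the bounding number and $\mathfrak p$ is the pseudo-intersection number.

\begin{thm}\label{complete}
\mbox{}
\begin{enumerate}
\item If $\mathfrak b\le\kappa$ and $\cf([\kappa]^\omega,\subseteq)=\kappa$, then $\Orb(M)$ is complete for some structure $M$ of size $\kappa$. Hence $\cong$ is complete.
\item If $\kappa=\omega_1<\mathfrak p$, then $\cong$ is complete.
\end{enumerate}
\end{thm}

The second hypothesis of (1) is automatic when $\kappa<\aleph_\omega$. Both parts go through linear algebra. Cosets of Boolean groups have often been used by Shelah to obtain hard instances of isomorphism, see e.g.\ \cite{Sh}.

A \emph{linear system} has unknowns $u_v$, $v<\kappa$, ranging over $\mathbb F_2$-vector spaces $E_v$ of size at most $\kappa$. It has equations $\ell_j(\bar u)=c_j$, $j<\kappa$, where $\ell_j$ is a linear functional of finitely many unknowns and $c_j\in\mathbb F_2$.

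To such a system we attach a structure $M(\ell,c)$ on the disjoint union of $\kappa$ and the $E_v$, which we identify with $\kappa$ in a fixed way. List as $\langle S_i\mid i<\kappa\rangle$ the graphs of all translations of all the $E_v$, together with the solution sets of the individual equations. The structure carries the well-order of the first summand and, for each $k$, the relation $\{(i,\bar a)\mid S_i\text{ is $k$-ary and }\bar a\in S_i\}$.

\begin{lemma}\label{linear}
The system has a solution if and only if $M(\ell,0)\cong M(\ell,c)$.
\end{lemma}

\begin{proof}
An isomorphism fixes the well-ordered part pointwise. Hence it maps each $E_v$ to itself and commutes with translations, so on $E_v$ it is the translation by some $u_v$. Such a family of translations carries the solutions of $\ell_j=0$ onto those of $\ell_j=c_j$ exactly when $\ell_j(\bar u)=c_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
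Let $A\subseteq\kappa^\kappa$ be complete. Say that a partial function $u$ \emph{agrees with} $\eta$ if $u(2\alpha)=\eta(\alpha)$ whenever $2\alpha\in\dom(u)$. By Lemma~\ref{sigma} there is a closed $C\subseteq\kappa^\kappa$ such that $\eta\in A$ if and only if some $y\in C$ agrees with $\eta$. For a finite partial function $u$ let $C_u=\{y\in C\mid u\subseteq y\}$.

(1) Fix a cofinal family of $\kappa$ countably infinite sets $D\subseteq\kappa$, each with an injective enumeration $\langle d_j\mid j<\omega\rangle$. Fix also an unbounded family of at most $\kappa$ increasing functions $h\in\omega^\omega$. Consider the following partitions of $C$, with empty pieces omitted.
\begin{itemize}
\item For finite $s\subseteq\kappa$, the partition into the sets $C_u$, $u\in\kappa^s$.
\item For $\alpha<\kappa$ and $D,h$ as above, the partition $\mathcal P_{\alpha,D,h}$. Its pieces are $\{y\in C\mid y(\alpha)\notin D\}$ and the sets $C_u$ such that, for some $j$, $u(\alpha)=d_j$ and $\dom(u)=\{\alpha,d_0,\dots,d_{h(j)}\}$.
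\end{itemize}
Close this family under finite common refinements. For each resulting partition $\mathcal P$ take an unknown $\mu_{\mathcal P}$ ranging over the finitely supported functions $\mathcal P\to\mathbb F_2$. When $\mathcal Q$ refines $\mathcal P$ and $B\in\mathcal P$, impose the equation
$$\mu_{\mathcal P}(B)=\sum_{B'\in\mathcal Q,\ B'\subseteq B}\mu_{\mathcal Q}(B').$$
These equations make $\mu_{\mathcal P}(B)$ independent of $\mathcal P$, so we write $\mu(B)$, and we put $\mu(\emptyset)=0$. For each $u$ whose domain consists of even ordinals, impose also $\mu(C_u)=1$ if $u$ agrees with $\eta$, and $\mu(C_u)=0$ otherwise. Only the right hand sides depend on $\eta$, and they do so continuously. By Lemma~\ref{linear} it suffices to show that the system is solvable exactly when $\eta\in A$, for then $M=M(\ell,0)$ is as required.

If $y\in C$ agrees with $\eta$, the point mass at $y$ is a solution. Conversely, let $\mu$ be a solution. We claim that each set
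$$K_\alpha=\{u(\alpha)\mid\alpha\in\dom(u),\ \mu(C_u)=1\}$$
is finite. Otherwise there are $u_n$ with $\mu(C_{u_n})=1$ and with distinct values $u_n(\alpha)$. Take $D$ containing these values and the domains of the $u_n$. We may assume that $u_n(\alpha)=d_{j_n}$ with $j_n$ strictly increasing. By unboundedness there is $h$ such that $\dom(u_n)\subseteq\{d_0,\dots,d_{h(n)}\}$ for infinitely many $n$. For each such $n$, some extension $u$ of $u_n$ to $\{\alpha,d_0,\dots,d_{h(j_n)}\}$ has $\mu(C_u)=1$. Thus $\mu$ has infinite support on $\mathcal P_{\alpha,D,h}$, a contradiction.

For every finite $s$, the equations give $u\in\kappa^s$ that agrees with $\eta$ and has $\mu(C_u)=1$. Then $u\in\prod_{\alpha\in s}K_\alpha$ and $C_u\neq\emptyset$. Since $\prod_\alpha K_\alpha$ is compact and $C$ is closed, some $y\in C$ agrees with $\eta$.

(2) Fix almost disjoint infinite sets $a_i\subseteq\omega$, $i<\omega_1$. As $\mathfrak p>\omega_1$, every subset of $\omega_1$ has the form $\{i\mid r\cap a_i\text{ is finite}\}$ for some $r\subseteq\omega$ \cite{MS,Be}. So every pair of relations $R\subseteq\omega_1^2$, $Q\subseteq\omega_1^2\times\omega$ is coded by a real, in such a way that each atomic fact is a Borel condition on the real. Consider the following requirements.
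\begin{itemize}
\item $R$ is a partial function, and $C_u\ne\emptyset$ for every finite $u\subseteq R$.
\item $R(2\alpha,\eta(\alpha))$ holds for all $\alpha$.
\item For all $\alpha,\beta$, either $R(\alpha,\delta)$ holds for some $\delta\le\beta$, or $Q(\alpha,\beta,n)$ holds for some $n$.
\item If $\beta\neq\beta'$, then $Q(\alpha,\beta,n)$ and $Q(\alpha,\beta',n)$ do not both hold.
\end{itemize}
The last two can be met by some $Q$ exactly when $R$ is total. So we have Borel sets $B_i\subseteq2^\omega$, $i<\omega_1$, each depending on at most one value of $\eta$, such that $\eta\in A$ if and only if $\bigcap_iB_i\ne\emptyset$. All choices made below for the index $i$ are to depend only on $B_i$.

Write $B_i$ as the projection of a closed $B_i'\subseteq2^\omega\times\omega^\omega$, and let
$$F_i=\{(r,d)\mid \exists k\,\exists w\ ((r,w)\in B'_i\text{ and }\forall n\ w(n)\le d(n)+k)\}.$$
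By compactness $F_i$ is $F_\sigma$. Since $\mathfrak b\ge\mathfrak p>\omega_1$, the $F_i$ have a common point if and only if the $B_i$ do. Embed $2^\omega\times\omega^\omega$ in $2^\omega$ as a countable intersection of open sets, extend each $F_i$ to an $F_\sigma$ subset of $2^\omega$, and add those open sets to the list. So we may assume that the $F_i$ are $F_\sigma$ subsets of $2^\omega$. Choose $W_i\subseteq2^{<\omega}$ such that $x\in F_i$ if and only if only finitely many initial segments of $x$ lie in $W_i$.

Take unknowns $m_s\in\mathbb F_2$ for $s\in2^{<\omega}$, and unknowns $k_i$ ranging over the finitely supported functions $2^{<\omega}\to\mathbb F_2$. The equations are
$$m_\emptyset=1,\qquad m_s+m_{s^\frown0}+m_{s^\frown1}=0,\qquad \chi_{W_i}(s)\cdot(k_i(s)+m_s)=0.$$
If $x\in\bigcap_iF_i$, there is a solution with $m_s=1$ exactly for $s\subseteq x$. Conversely, given a solution, there is $x$ with $m_{x\res n}=1$ for all $n$, and this $x$ lies in every $F_i$. The pair of structures of Lemma~\ref{linear} depends continuously on $\eta$, so $\cong$ is complete.
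\end{proof}

\section{Coding by independent sets}

We now begin the construction of the model for the main theorem. The first step is a standard use of stationary coding, and it is needed only when $\kappa>\omega_1$.

\begin{lemma}\label{ground}
Let $\kappa$ be regular and uncountable in $L$. There is a cofinality preserving generic extension $V^-$ of $L$ that satisfies $2^\kappa=\kappa^+$ and contains a sequence $\langle Z_\xi\mid\xi<\kappa^+\rangle$ such that:
\begin{enumerate}
\item the $Z_\xi$ are uncountable subsets of $\omega_1$ with countable pairwise intersections;
\item the map $\xi\mapsto Z_\xi$ is $\Sigma_1$ in every ccc extension of $V^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find distinct $y_\xi\in2^{\omega_1}$, with all proper initial segments in $L$, such that $\xi\mapsto y_\xi$ is $\Sigma_1$ in every ccc extension. Then we let $Z_\xi=\{b(y_\xi\res\alpha)\mid\alpha<\omega_1\}$ for a bijection $b:(2^{<\omega_1})^L\to\omega_1$. Let $\langle z_\xi\mid\xi<\kappa^+\rangle$ enumerate $2^\kappa\cap L$ in the order $<_L$. This enumeration is $\Sigma_1$ in every cardinal preserving extension. If $\kappa=\omega_1$, take $V^-=L$ and $y_\xi=z_\xi$.

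Suppose $\kappa>\omega_1$. In $L$, let $\mathbb S$ consist of the pairs $(f,c)$ such that, for some height $\delta<\kappa$:
\begin{itemize}
\item $f:\delta+1\to2^{<\kappa}$, and $c$ is a function with $\dom(c)\in[\kappa^+]^{<\kappa}$;
\item each $c(\xi)$ is a closed subset of $\delta+1$, and $f(\alpha)\ne z_\xi\res\alpha$ for $\alpha\in c(\xi)$.
\end{itemize}
Put $(f',c')\le(f,c)$ if $f'\supseteq f$, $\dom(c')\supseteq\dom(c)$, and $c'(\xi)\cap\dom(f)=c(\xi)$ for $\xi\in\dom(c)$. This forcing is ${<}\kappa$-closed: at a new limit height $\delta$, put $f(\delta)=\emptyset$ and add $\delta$ to every $c(\xi)$. It has size $\kappa^+$, and it is $\kappa^+$-cc by the $\Delta$-system lemma. It adds $F:\kappa\to2^{<\kappa}$ and clubs $C_\xi$ disjoint from the sets $S_\xi=\{\alpha\mid F(\alpha)=z_\xi\res\alpha\}$.

Forgetting the coordinate $\zeta$ projects $\mathbb S$ onto $\mathbb S_\zeta=\{(f,c)\mid\zeta\notin\dom(c)\}$. We claim that $\mathbb S_\zeta$ forces $S_\zeta$ to be stationary. Given a condition and a name $\dot D$ for a club, choose below it a decreasing sequence $(f_n,c_n)$ with heights $\delta_n$. Arrange that $(f_{n+1},c_{n+1})$ forces $\dot D$ to meet $(\delta_n,\delta_{n+1})$, and that $z_\xi\res\delta_{n+1}\ne z_\zeta\res\delta_{n+1}$ for $\xi\in\dom(c_n)$. At $\delta=\sup_n\delta_n$ put $f(\delta)=z_\zeta\res\delta$ and add $\delta$ to every $c(\xi)$. The resulting condition forces $\delta\in\dot D\cap S_\zeta$.

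After $\mathbb S$, add $B:\kappa^+\to2$ by countable conditions. This forcing is $\sigma$-closed and $\omega_2$-cc, both in $L^{\mathbb S}$ and in $L^{\mathbb S_\zeta}$. So it preserves cofinalities, stationary subsets of $\kappa$, and $2^\kappa=\kappa^+$. Let $V^-$ be the intermediate extension
$$L[F,B,\langle C_{2\xi+B(\xi)}\mid\xi<\kappa^+\rangle].$$
If $i\ne B(\xi)$, then $V^-\subseteq L^{\mathbb S_{2\xi+i}}[B]$. Hence, in $V^-$ and in its ccc extensions, $B(\xi)=i$ if and only if $S_{2\xi+i}$ is non-stationary. This is a $\Sigma_1$ condition in the parameter $F$. Take $y_\xi(\alpha)=B(\omega_1\cdot\xi+\alpha)$.
\end{proof}

Add to $V^-$ a set $\HH\subseteq[\omega_1]^3$, forcing with finite approximations to its characteristic function. From now on $V$ denotes $V^-[\HH]$. A set $Y\subseteq\omega_1$ is \emph{independent} if $[Y]^3\cap\HH=\emptyset$. For sets of ordinals, $a<b$ means that every element of $a$ is below every element of $b$.

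\begin{lemma}\label{generic}
In $V$, let $I\subseteq\omega_1$ be uncountable. Let $r$ and $a_\alpha$, $\alpha\in I$, be finite subsets of $\omega_1$ with $\alpha\in a_\alpha$ and $r<a_\alpha<a_\beta$ for $\alpha<\beta$. Then there are $\alpha<\beta<\gamma$ in $I$ such that $\{\alpha,\beta,\gamma\}\in\HH$, and no other member of $\HH$ contained in $r\cup a_\alpha\cup a_\beta\cup a_\gamma$ meets two or more of $a_\alpha,a_\beta,a_\gamma$.
\end{lemma}

\begin{proof}
Work in $V^-$, below a condition that forces the hypotheses and decides $r$. For $i<\omega_1$ choose $c_i$, $\alpha_i$ and $a^i$ such that $c_i$ forces $\alpha_i\in\dot I$ and $\dot a_{\alpha_i}=a^i$, and such that $a^i<a^j$ for $i<j$. Let $b_i=a^i\cup\bigcup\dom(c_i)$. We may assume that the $b_i$ form a $\Delta$-system whose root is disjoint from every $a^i$, and that the $c_i$ are pairwise compatible. Then $a^i\cap b_j=\emptyset$ for $i\ne j$. So $c_0\cup c_1\cup c_2$ decides no triple that meets two of $a^0,a^1,a^2$, and we can extend it as required.
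\end{proof}

Let $G$ be the additive group of finitely supported functions $\omega_1\to\mathbb Z_3$. Let $g_\alpha\in G$ take the value $1$ at $\alpha$ and $0$ elsewhere. For $Z\subseteq\omega_1$, let $G_Z$ be the subgroup of elements supported in $Z$, and let $g\mapsto g^Z$ be the projection onto it.

For finite $e\subseteq\omega_1$, let $N_e$ be the set of $y\in G$ that vanish on $e$ and for which there is no $t\in\HH$ such that
\begin{equation}\label{bad}
\max t\in e,\qquad t\not\subseteq e,\qquad y\text{ is constantly $1$ on }t\setminus e.
\end{equation}
Then $0\in N_e$ and $N_\emptyset=G$. Moreover,
\begin{equation}\label{nbhd}
y\in N_e\ \text{ and }\ e'\supseteq e\cup\supp(y)\quad\text{imply}\quad y+N_{e'}\subseteq N_e.
\end{equation}
Indeed, suppose $z\in N_{e'}$ and $t$ witnesses $y+z\notin N_e$. If $t\subseteq e'$, then $t$ witnesses $y\notin N_e$. Otherwise $t$ witnesses $z\notin N_{e'}$.

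\begin{defn}
For uncountable $Z\subseteq\omega_1$, let $P_Z$ consist of the sets $[u,e]=(u+N_e)\cap G_Z$, where $u\in G_Z$ and $e\subseteq\omega_1$ is finite. It is ordered by inclusion. The group $G$ acts on $P_Z$ by the automorphisms $g\cdot[u,e]=[u+g^Z,e]$.
\end{defn}

The largest element of $P_Z$ is $G_Z$. By (\ref{nbhd}), if $v\in[u,e]$, then $[v,e']\subseteq[u,e]$ for all sufficiently large finite $e'$. So finitely many conditions have a lower bound if and only if they have a common point.

\begin{lemma}\label{adds}
Let $K$ be $P_Z$-generic over $V$. In any model containing $V[K]$ and having the same $\omega_1$ as $V$, the set $Z$ has an uncountable independent subset.
\end{lemma}

\begin{proof}
There is a unique $x:Z\to\mathbb Z_3$ that coincides with $u$ on $e\cap Z$ whenever $[u,e]\in K$. Let $Y=x^{-1}(1)$. If $\alpha\in Z$ lies above $e\cup\supp(u)$, then $u+g_\alpha\in[u,e]$. So by density $Y$ is unbounded in $\omega_1$.

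For $\beta\in Y$ choose $[u,e_\beta]\in K$ with $\{\beta\}\cup\supp(u)\subseteq e_\beta$. Suppose $t\in\HH\cap[Y]^3$ has maximum $\beta$. Take $[v,e']\in K$ below $[u,e_\beta]$ with $t\subseteq e'$. Then $v-u\in N_{e_\beta}$ is constantly $1$ on $t\setminus e_\beta$, so $t\subseteq e_\beta$. By the $\Delta$-system lemma there is an uncountable $Y'\subseteq Y$ with $\alpha\notin e_\beta$ for all distinct $\alpha,\beta\in Y'$. This $Y'$ is independent.
\end{proof}

The next lemma says that a conflict between three conditions, caused by a triple of $\HH$, disappears when the first two are translated by different amounts. Let $\Omega$ be a countably infinite antichain with a largest element added, on which $G$ acts trivially. Products are ordered coordinatewise and carry the diagonal action.

\begin{lemma}\label{amalg}
In $V$, let $R=\prod_dR_d$ be a finite support product in which each factor is $\Omega$ or some $P_Z$. Let $I\subseteq\omega_1$ be uncountable and let $x_\alpha\in R$ for $\alpha\in I$. Then there are $\alpha<\beta<\gamma$ in $I$ with $\{\alpha,\beta,\gamma\}\in\HH$ such that, for all distinct $i,j\in\mathbb Z_3$, the elements
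$$(ig_\alpha)\cdot x_\alpha,\qquad (jg_\beta)\cdot x_\beta,\qquad x_\gamma$$
have a common lower bound.
\end{lemma}

\begin{proof}
Let $s_\alpha$ be the support of $x_\alpha$. After strengthening $x_\alpha$ on $s_\alpha$, there is a finite $e_\alpha\ni\alpha$ such that $x_\alpha(d)=[u_{\alpha,d},e_\alpha]$ and $\supp(u_{\alpha,d})\subseteq e_\alpha$ for all $d\in s_\alpha$ with $R_d\neq\Omega$. Shrink $I$ so that:
\begin{itemize}
\item the $s_\alpha$ form a $\Delta$-system with root $s$;
\item $e_\alpha=r\cup a_\alpha$, where $r$ and the $a_\alpha$ are as in Lemma~\ref{generic};
\item for $d\in s$ with $R_d=\Omega$, the value $x_\alpha(d)$ does not depend on $\alpha$;
\item for the other $d\in s$, neither $u_{\alpha,d}\res r$ nor $u_{\alpha,d}(\alpha)$ depends on $\alpha$.
\end{itemize}
Take $\alpha<\beta<\gamma$ from Lemma~\ref{generic}, and let $i\ne j$. Only the coordinates $d\in s$ with $R_d=P_Z$ for some $Z$ need attention. Fix one and put
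$$v_\alpha=u_{\alpha,d}+ig_\alpha^Z,\qquad v_\beta=u_{\beta,d}+jg_\beta^Z,\qquad v_\gamma=u_{\gamma,d}.$$
The values $v_\alpha(\alpha)$ and $v_\beta(\beta)$ are not both $1$. Indeed, they are different if $\alpha,\beta\in Z$, and otherwise one of them is $0$.

Let $v\in G_Z$ coincide with $v_\nu$ on $e_\nu$ for each $\nu\in\{\alpha,\beta,\gamma\}$ and vanish elsewhere. We claim that $v\in[v_\nu,e_\nu]$ for each $\nu$. If not, some $t\in\HH$ satisfies (\ref{bad}) with $y=v-v_\nu$ and $e=e_\nu$. Then $t\setminus e_\nu$ is a non-empty subset of the union of the two blocks other than $a_\nu$. Hence $\max t\notin r$, and so $\max t\in a_\nu$. Thus $t$ meets two blocks, which gives $t=\{\alpha,\beta,\gamma\}$ and $\nu=\gamma$. But then $v(\alpha)=v(\beta)=1$, a contradiction.
\end{proof}

\section{Absolute topologies and Mal'tsev spaces}

In this section $W\subseteq W'$ range over the set generic extensions of $V$. The objects $G$, $\HH$ and $P_Z$ are always those of $V$.

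\begin{defn}
A \emph{space} is a poset $X\in V$ with a largest element and an action of $G$ by automorphisms, together with a definition of a topology on $X$ in every $W$, such that:
\begin{enumerate}
\item[(S1)] open sets are downward closed;
\item[(S2)] each $g\in G$ acts as a homeomorphism;
\item[(S3)] if $A\subseteq X$ lies in $W$, then $\Int(A)$ is the same in $W$ and in $W'$.
\end{enumerate}
We write $\OO(X)$ for the forcing with non-empty open sets, ordered by inclusion.
\end{defn}

Thus a larger model has the same points but possibly more open sets. We regard $P_Z$ as a space in which all downward closed sets are open. Then $\OO(P_Z)$ is forcing equivalent to $P_Z$.

Two conditions of $\OO(X)$ are compatible if and only if they intersect, and a family is predense if and only if its union is dense. So (S3) gives the following.

\begin{fact}\label{restrict}
$\OO(X)^W$ is a suborder of $\OO(X)^{W'}$ with the same incompatibility relation, and its predense subsets lying in $W$ remain predense. Hence, if $K'$ is $\OO(X)$-generic over $W'$, then $K'\cap W$ is $\OO(X)$-generic over $W$.
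\end{fact}

We use two operations on spaces. The first is iteration.

\begin{defn}
Let $X,Y$ be spaces. Call $A\subseteq X\times Y$ \emph{sectionally open} if it is downward closed and each section $A^y=\{x\mid(x,y)\in A\}$ is open. For a generic $K\subseteq\OO(X)$ let $A[K]=\{y\mid A^y\in K\}$. We let $X*Y$ be the product $X\times Y$, in which $A$ is open if it is sectionally open and $\OO(X)$ forces that $A[\dot K]$ is open in $Y$.

Let $\langle X_i\mid i<\gamma\rangle\in V$ be a sequence of spaces. Its \emph{iteration} $X_{<\gamma}$ is the finite support product with the following topology. The space $X_{<0}$ has one point, and $X_{<\beta+1}=X_{<\beta}*X_\beta$. For limit $\gamma$, the cylinders over open subsets of the $X_{<\beta}$, $\beta<\gamma$, form a base.
\end{defn}

\begin{lemma}\label{iter}
$X_{<\gamma}$ is a space. In every $W$ the following hold.
\begin{enumerate}
\item $\OO(X_{<\gamma})$ is forcing equivalent to the finite support iteration of the $\dot\OO(X_i)$, $i<\gamma$.
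\item Each projection $\pr_i$ is continuous. If $K\subseteq\OO(X_{<\gamma})$ is generic over $W$, then so is $\{U\in\OO(X_i)^W\mid\pr_i^{-1}[U]\in K\}$. In particular, preimages of dense open sets are dense.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first $X*Y$. The map $A\mapsto A[K]$ commutes with finite intersections and, by genericity, with unions. So we have a topology, and it satisfies (S1). By (S3) for $Y$, products of open sets are open. Property (S2) follows from $W[g\cdot K]=W[K]$ and $(g\cdot A)[g\cdot K]=g\cdot(A[K])$.

We compute the interior of an arbitrary $A\in W$. Let $A_0$ be the largest downward closed subset of $A$, and define $B$ by $B^y=\Int(A_0^y)$. Then $B$ is the largest sectionally open subset of $A$. Regarding Boolean values as regular open subsets of $X$, put
$$U_y=\llbracket y\in\Int(B[\dot K])\rrbracket,\qquad C^y=B^y\cap U_y.$$
The set $C$ is sectionally open and $C[K]=\Int(B[K])$, so $C$ is open. If $D\subseteq A$ is open, then $D\subseteq B$, and each non-empty $D^y$ forces $y\in D[\dot K]\subseteq\Int(B[\dot K])$. So $D\subseteq C$. Therefore $C=\Int(A)$.

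By (S3) for $X$, the set $B$ is the same in $W'$, and the set $U_y$ computed in $W$ is still regular open in $W'$. Let $K'$ be generic over $W'$ and let $K=K'\cap W$. Then $B[K']=B[K]$. By (S3) for $Y$, this set has the same interior in $W[K]$ and $W'[K']$. So $y\in\Int(B[K'])$ if and only if $U_y\in K'$. Hence $U_y$ is also the Boolean value computed in $W'$, and (S3) holds for $X*Y$.

The map $A\mapsto(\bigcup_yA^y,A[\dot K])$ from $\OO(X*Y)$ to $\OO(X)*\dot\OO(Y)$ preserves order and incompatibility. Its range is dense: given $(U,\dot O)$, take $A^y=U\cap\llbracket y\in\dot O\rrbracket$. It sends a non-empty open box $U\times U'$ to a condition equivalent to $(U,\check U')$.

Now let $\gamma$ be a limit. Properties (S1) and (S2) are inherited. The interior of $A$ is the union, over $\beta<\gamma$, of the cylinders over
$$\Int\{z\in X_{<\beta}\mid\text{every $x\in X_{<\gamma}$ with $x\res\beta=z$ lies in }A\}.$$
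This gives (S3). The non-empty open cylinders form a dense copy of the direct limit of the $\OO(X_{<\beta})$, so (1) follows by induction.

Finally, for non-empty open $U\subseteq X_i$, the open set $\pr_i^{-1}[U]$ corresponds to the condition with $\check U$ at coordinate $i$. So (2) follows from Fact~\ref{restrict}.
\end{proof}

The second operation lets a point be replaced by three points, two of which will cancel under the Mal'tsev operation.

\begin{defn}
Let $X$ be a space. Put $X^{(0)}=X$, and let $X^{(n+1)}$ be the iteration of three copies of $X^{(n)}$. Let $\Phi$ be the set of the maps
$$x\mapsto(x,\,g\cdot x,\,g\cdot x)\qquad\text{and}\qquad x\mapsto(g\cdot x,\,g\cdot x,\,x)\qquad(g\in G).$$
Each of them sends every $X^{(n)}$ into $X^{(n+1)}$.

The \emph{Mal'tsev space} $\Mal(X)$ is the disjoint sum of the posets $X^{(n)}$, with a new largest element $1$. Its open sets are the whole space and the sets $A=\bigsqcup_nA_n$ such that each $A_n$ is open in $X^{(n)}$ and
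\begin{equation}\label{open}
A_n\subseteq\cl\Int\phi^{-1}[A_{n+1}]\qquad\text{for all $n<\omega$ and }\phi\in\Phi.
\end{equation}
\end{defn}

The maps in $\Phi$ need not be continuous. Condition (\ref{open}) says that each of them sends some dense open subset of $A_n$ into $A_{n+1}$.

\begin{lemma}
$\Mal(X)$ is a space.
\end{lemma}

\begin{proof}
Condition (\ref{open}) is preserved by unions. It is preserved by finite intersections because the intersection of two dense open sets is dense. Property (S1) is clear. Since $G$ is abelian, its action commutes with each $\phi\in\Phi$, and (S2) follows. For (S3), define an operator on subsets of $\bigsqcup_nX^{(n)}$ by
$$D(A)_n=\Int\Bigl(A_n\cap\bigcap_{\phi\in\Phi}\cl\Int\phi^{-1}[A_{n+1}]\Bigr).$$
It is monotone, it satisfies $D(A)\subseteq A$, and its fixed points are the open sets other than the whole space. So the interior of a proper subset $A$ is obtained by iterating $D$ on $A\setminus\{1\}$, with intersections at limit steps, until the sequence stabilizes. By (S3) for the $X^{(n)}$, this sequence is the same in $W$ and $W'$.
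\end{proof}

\begin{defn}
$\mathcal S$ is the least class that contains the spaces $P_{Z_\xi}$, $\xi<\kappa^+$, and is closed in $V$ under $\Mal$ and under iterations of length less than $\kappa^+$.
\end{defn}

Formally, a member of $\mathcal S$ is a well-founded term in $H(\kappa^+)^V$. Names for its topology, with respect to all forcing notions of $V$, are defined by recursion on the term, each value referring to only a set of earlier values. Every member of $\mathcal S$ has at most $\kappa$ points, and $|\mathcal S|=\kappa^+$.

\begin{lemma}\label{amalgS}
Lemma~\ref{amalg} holds with any $X\in\mathcal S$ in place of $R$.
\end{lemma}

\begin{proof}
It suffices to find a product $R$ as in that lemma and a $G$-equivariant map $X\to R$, preserving the largest element, such that a finite subset of $X$ has a lower bound whenever its image has one. We use induction on terms. For $P_Z$ take the identity, and for an iteration take the product of the maps. For $\Mal(X)$, we then have such maps $X^{(n)}\to R^{(n)}$. Let $R=\Omega\times\prod_nR^{(n)}$. Send $x\in X^{(n)}$ to the element whose only non-trivial entries are the $n$th point of the antichain and the image of $x$ in $R^{(n)}$.
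\end{proof}

\begin{lemma}\label{iso}
Let $M,M'\in W$ be structures. Suppose that in $W$ some condition of $\OO(X)$ forces $M\cong M'$. Let $Y$ be the iteration of $\omega$ copies of $X$. Then, in every $W'\supseteq W$, all conditions of $\OO(\Mal(Y))$ force $M\cong M'$.
\end{lemma}

\begin{proof}
Let $U$ be the given condition. By Fact~\ref{restrict} it also forces $M\cong M'$ over $W'$. We work in $W'$. The set $\bigcup_n\pr_n^{-1}[U]$ is dense in $Y$. So by Lemma~\ref{iter}(2) there is an $\OO(Y)$-name $\dot f$ that is forced to be an isomorphism from $M$ to $M'$.

A \emph{local isomorphism} on a space is an assignment of a partial isomorphism $f_x$ from $M$ to $M'$ to each point $x$, such that for all $a\in M$ and $b\in M'$:
\begin{itemize}
\item the set $U_{ab}=\{x\mid f_x(a)=b\}$ is open;
\item the sets $\{x\mid a\in\dom(f_x)\}$ and $\{x\mid b\in\rng(f_x)\}$ are dense.
\end{itemize}
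Given a local isomorphism and a generic filter $K$, the set $\{(a,b)\mid U_{ab}\in K\}$ is an isomorphism. So it suffices to find a local isomorphism on $\Mal(Y)$.

On $Y$ we get one by letting $f_x(a)=b$ if $x\in\llbracket\dot f(a)=b\rrbracket$. Given one on $Y^{(n)}$, define
$$f_{(x,y,z)}=f_z\circ f_y^{-1}\circ f_x$$
on $Y^{(n+1)}$. The new sets $U_{ab}$ are unions of open boxes. For density, take a non-empty open set and $a\in M$. By Lemma~\ref{iter}(2) we can shrink the set three times, to make first $c=f_x(a)$, then $d=f_y^{-1}(c)$, and then $f_z(d)$ defined and constant on it. Ranges are treated symmetrically.

Put $f_1=\emptyset$ at the largest element of $\Mal(Y)$. Every non-empty open subset of $\Mal(Y)$ meets some $Y^{(n)}$ in a non-empty open set, so the density requirements hold. It remains to verify (\ref{open}) for $A=U_{ab}$. Let $g\in G$. By (S2), the set of $x\in A_n$ with $a\in\dom(f_{g\cdot x})$ and $b\in\rng(f_{g\cdot x})$ is open and dense in $A_n$. For such $x$,
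$$f_{g\cdot x}\circ f_{g\cdot x}^{-1}\circ f_x(a)=b=f_x\circ f_{g\cdot x}^{-1}\circ f_{g\cdot x}(a).$$
So both $(x,g\cdot x,g\cdot x)$ and $(g\cdot x,g\cdot x,x)$ lie in $A_{n+1}$.
\end{proof}

\section{Orbits of uncountable models: the structure case}

\begin{thm}\label{main}
Let $\kappa$ be a regular uncountable cardinal of $L$. There is a cofinality preserving generic extension of $L$ that satisfies $2^\omega=2^\kappa=\kappa^+$ and contains a sequence $\langle\vartheta_\nu\mid\nu<\kappa^+\rangle$ of elements of $2^\kappa$ such that:
\begin{enumerate}
\item every structure of size $\kappa$ is isomorphic to $M_{\vartheta_\nu}$ for exactly one $\nu$;
\item the map $\nu\mapsto\vartheta_\nu$ is $\Sigma_1$.
\end{enumerate}
\end{thm}

We force over $V$. Let $\langle Y_\nu\mid\nu<\kappa^+\rangle$ list each member of $\mathcal S$ cofinally often. At a \emph{Mal'tsev stage} $\xi=\kappa\cdot\nu$ put $X_\xi=\Mal(Y_\nu)$. Every other $\xi<\kappa^+$ is uniquely of the form
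$$\langle\nu,\delta,i\rangle=\kappa\cdot\nu+1+2\delta+i\qquad(\delta<\kappa,\ i<2).$$
We call it a \emph{coding stage} and put $X_\xi=P_{Z_\xi}$.

We consider finite support iterations $\langle\RR_\xi,\dot{\mathbb Q}_\xi\mid\xi<\kappa^+\rangle$ with limit $\RR$, and we write $W_\xi$ for the extension of $V$ by $\RR_\xi$. In $W_\xi$, either stage $\xi$ is \emph{active} and $\mathbb Q_\xi=\OO(X_\xi)$, or it is \emph{inactive} and $\mathbb Q_\xi$ is the trivial forcing $\{X_\xi\}$. Mal'tsev stages are always active. The next two lemmas hold whatever rule is used to decide, in $W_\xi$, whether a coding stage $\xi$ is active.

\begin{lemma}\label{code}
$\RR$ is ccc. For a coding stage $\zeta$, the set $Z_\zeta$ has an uncountable independent subset in $W_{\kappa^+}$ if and only if $\zeta$ is active.
\end{lemma}

\begin{proof}
Let $\alpha<\omega_1$. Call $p\in\RR$ \emph{$\alpha$-prepared} if for every $\xi\in\supp(p)$ there is a point $x(\xi)\in V$ with the following property.
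\begin{itemize}
\item If $\xi$ is a coding stage, then $p\res\xi\Vdash x(\xi)\in p(\xi)$.
\item If $\xi=\kappa\cdot\nu$, then $x=x(\xi)$ lies in some $Y_\nu^{(n(\xi))}$, and $p\res\xi$ forces that $p(\xi)$ contains the three points
$$(x,\,g_\alpha\cdot x,\,g_\alpha\cdot x),\qquad((2g_\alpha)\cdot x,\,(2g_\alpha)\cdot x,\,x),\qquad(x,x,x).$$
\end{itemize}
Every non-empty open $A\subseteq\Mal(Y_\nu)$ contains three such points. To see this, take $n$ with $A_n\ne\emptyset$ and intersect the three dense open subsets of $A_n$ given by (\ref{open}). It follows by induction on $\xi$ that every condition of $\RR_\xi$ has an $\alpha$-prepared extension in $\RR_\xi$. At a successor step, first extend the initial part so as to decide a point for the last coordinate, and then apply the induction hypothesis.

We amalgamate conditions by intersecting them coordinatewise. By (S1), this gives a common extension provided that, at each coordinate shared by several of the conditions, points known to belong to them have a common lower bound.

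\emph{The chain condition.} Let $p_\alpha$, $\alpha<\omega_1$, be conditions. We may assume that they are prepared and that their supports form a $\Delta$-system with root $F$. Let $w_\alpha\in\prod_{\xi\in F}X_\xi$ be such that $p_\alpha\res\xi\Vdash w_\alpha(\xi)\in p_\alpha(\xi)$ for $\xi\in F$. This product is the underlying poset of a member of $\mathcal S$. By Lemma~\ref{amalgS} with $i=0$, there are $\alpha<\gamma$ such that $w_\alpha$ and $w_\gamma$ have a lower bound. Then $p_\alpha$ and $p_\gamma$ are compatible.

\emph{Active stages.} Since $\omega_1$ is preserved, Lemma~\ref{adds} applies.

\emph{Inactive stages.} Suppose $p$ forces that $\zeta$ is inactive and that $\dot J\subseteq Z_\zeta$ is uncountable and independent. In $V$, choose an uncountable $I\subseteq Z_\zeta$ and, for $\alpha\in I$, an $\alpha$-prepared $p_\alpha\le p$ that forces $\alpha\in\dot J$. Let $x_\alpha(\xi)$ and $n_\alpha(\xi)$ be the associated points and levels. As $p_\alpha\res\zeta$ forces $\dot{\mathbb Q}_\zeta$ to be trivial, we may assume $\zeta\notin\supp(p_\alpha)$. Shrink $I$ so that:
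\begin{itemize}
\item the supports form a $\Delta$-system with root $F$;
\item for Mal'tsev stages $\xi\in F$, the level $n_\alpha(\xi)$ does not depend on $\alpha$;
\item for coding stages $\xi\in F$, we have $I\cap Z_\xi=\emptyset$.
\end{itemize}
The last requirement removes only countably many points, since $\zeta\notin F$.

The tuples $\langle x_\alpha(\xi)\mid\xi\in F\rangle$ now lie in one finite product of members of $\mathcal S$. Let $\alpha<\beta<\gamma$ be given by Lemma~\ref{amalgS}. We show that $p_\alpha,p_\beta,p_\gamma$ have a common extension. Fix $\xi\in F$ and abbreviate $x_\alpha(\xi),x_\beta(\xi),x_\gamma(\xi)$ to $x,y,z$.

If $\xi$ is a coding stage, then $g_\alpha$ and $g_\beta$ act trivially on $P_{Z_\xi}$. So $x,y,z$ have a lower bound. If $\xi$ is a Mal'tsev stage, then we know the following points of the three conditions:
$$\begin{array}{lcccl}
(&x,&g_\alpha\cdot x,&g_\alpha\cdot x&)\in p_\alpha(\xi),\\
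(&(2g_\beta)\cdot y,&(2g_\beta)\cdot y,&y&)\in p_\beta(\xi),\\
(&z,&z,&z&)\in p_\gamma(\xi).
\end{array}$$
The columns correspond to $(i,j)=(0,2)$, $(1,2)$ and $(1,0)$. In each case $i\ne j$, so each column has a lower bound. Hence the three rows have a common lower bound.

A common extension of $p_\alpha,p_\beta,p_\gamma$ forces that $\dot J$ contains $\{\alpha,\beta,\gamma\}\in\HH$. This is a contradiction.
\end{proof}

For structures $M,M'\in W_\xi$ with domain $\kappa$, write $M\approx_\xi M'$ if, in $W_\xi$, there is $X\in\mathcal S$ such that some condition of $\OO(X)$ forces $M\cong M'$. This relation is computed in $W_\xi$ and does not refer to the later stages.

\begin{lemma}\label{predict}
$M\approx_\xi M'$ if and only if $M\cong M'$ in $W_{\kappa^+}$.
\end{lemma}

\begin{proof}
$\Rightarrow$) Let $X$ witness $M\approx_\xi M'$. Choose $\nu$ such that $\kappa\cdot\nu\ge\xi$ and $Y_\nu$ is the iteration of $\omega$ copies of $X$. By Lemma~\ref{iso}, stage $\kappa\cdot\nu$ adds an isomorphism.

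$\Leftarrow$) By the ccc there is an isomorphism in some $W_\zeta$, $\xi<\zeta<\kappa^+$. Work in $W_\xi$. For $\xi\le\mu\le\zeta$, let $\mathbb T_\mu$ be the part of our iteration on the interval $[\xi,\mu)$. Let $\mathbb T'_\mu$ be the finite support iteration on the same interval with all stages active. By Lemma~\ref{iter}, $\mathbb T'_\zeta$ is equivalent to $\OO(X)$, where $X\in\mathcal S$ is the iteration of $\langle X_\mu\mid\xi\le\mu<\zeta\rangle$. Some condition of $\mathbb T_\zeta$ forces $M\cong M'$. So it suffices to show, by induction on $\mu$, that the coordinatewise inclusion of $\mathbb T_\mu$ in $\mathbb T'_\mu$ is a complete embedding.

For the successor step, let $W'$ be an extension by $\mathbb T'_\mu$ and let $W\subseteq W'$ be the induced extension by $\mathbb T_\mu$. The iterand $\mathbb Q_\mu$ of $W$ is a suborder of $\OO(X_\mu)^{W'}$ with the same incompatibility relation, and its predense subsets in $W$ remain predense. This is Fact~\ref{restrict} if $\mu$ is active, and is trivial otherwise. Hence $\mathbb T_{\mu+1}$ embeds completely in $\mathbb T'_{\mu+1}$.

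At a limit $\mu$, order and incompatibility are preserved because supports are finite. Let $D\subseteq\mathbb T_\mu$ be predense and let $q\in\mathbb T'_\sigma$, $\sigma<\mu$. The set $\{p\res\sigma\mid p\in D\}$ is predense in $\mathbb T_\sigma$, hence in $\mathbb T'_\sigma$. So $q$ is compatible with $p\res\sigma$ for some $p\in D$, and then it is compatible with $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions of the iterands are subsets of ground model sets of size at most $\kappa$. Using the ccc and $2^\kappa=\kappa^+$ to count nice names, we see inductively that each $\RR_\xi$ has a dense subset of size at most $\kappa^+$ and preserves $2^\kappa=\kappa^+$. So the usual bookkeeping supplies $\eta_\nu\in2^\kappa\cap W_{\kappa\cdot\nu}$, $\nu<\kappa^+$, such that every element of $2^\kappa$ in the final model is some $\eta_\nu$.

We now specify the active stages. In $W_{\kappa\cdot\nu}$, suppose $\langle\vartheta_\mu\mid\mu<\nu\rangle$ has been chosen. Call $\eta\in2^\kappa$ \emph{new} if $M_\eta\not\approx_{\kappa\cdot\nu}M_{\vartheta_\mu}$ for all $\mu<\nu$. New elements exist. Indeed, there are $\kappa^+$ order types of well-orders of $\kappa$, and being a well-order of a given type is absolute. Let $\vartheta_\nu=\eta_\nu$ if $\eta_\nu$ is new, and otherwise let $\vartheta_\nu$ be any new element. Make stage $\langle\nu,\delta,i\rangle$ active if and only if $\vartheta_\nu(\delta)=i$.

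The model $W_{\kappa^+}$ is a ccc extension of $V^-$, so it has the same cofinalities as $L$. It satisfies $2^\kappa=\kappa^+$. Cohen reals are added cofinally often, so it also satisfies $2^\omega=\kappa^+$.

By Lemma~\ref{predict}, the $M_{\vartheta_\nu}$ are pairwise non-isomorphic in $W_{\kappa^+}$. By the same lemma, each $M_{\eta_\nu}$ is isomorphic to some $M_{\vartheta_\mu}$ with $\mu\le\nu$. This proves (1).

By Lemma~\ref{code}, an element $\eta\in2^\kappa$ equals $\vartheta_\nu$ if and only if, for every $\delta<\kappa$, the set $Z_{\langle\nu,\delta,\eta(\delta)\rangle}$ has an independent subset that is unbounded in $\omega_1$. By Lemma~\ref{ground} this is a $\Sigma_1$ condition on $(\nu,\eta)$, with $\HH$ among the parameters. This proves (2).
\end{proof}

\begin{cor}\label{conseq}
The following hold in the model of Theorem~\ref{main}.
\begin{enumerate}
\item The relation $\cong$ is $\kappa$-$\Delta^1_1$. Hence so are all orbits, and so is $\cong_{\mathcal T}$ for every countable theory $\mathcal T$.
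\item There is $c:\kappa^\kappa\to\kappa^\kappa$ with a $\kappa$-$\Delta^1_1$ graph such that $M_{c(\eta)}\cong M_\eta$, and $c(\eta)=c(\eta')$ if and only if $M_\eta\cong M_{\eta'}$.
\item For countable theories $\mathcal T$ and $\mathcal T'$, the relation $\cong_{\mathcal T}$ is reducible to $\cong_{\mathcal T'}$ by a function with a $\kappa$-$\Delta^1_1$ graph if and only if $\mathcal T$ has at most as many isomorphism types of models of size $\kappa$ as $\mathcal T'$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\nu(\eta)$ be the unique $\nu$ with $M_\eta\cong M_{\vartheta_\nu}$. This is a $\Sigma_1$ function, so the relation $\nu(\eta)\ne\nu(\eta')$ is $\Sigma_1$. By Lemma~\ref{sigma} this gives (1). A $\Sigma_1$ function with a $\kappa$-Borel domain has a $\kappa$-$\Delta^1_1$ graph, so $c(\eta)=\vartheta_{\nu(\eta)}$ gives (2).

In (3) the counting condition is clearly necessary. Assume it, and let $I_{\mathcal T}=\{\nu\mid M_{\vartheta_\nu}\models\mathcal T\}$. This set and its complement in $\kappa^+$ are $\Sigma_1$, and likewise for $\mathcal T'$. We claim that there is a $\Sigma_1$ injection $j:I_{\mathcal T}\to I_{\mathcal T'}$. If $|I_{\mathcal T}|\le\kappa$, any injection can serve as a parameter. Otherwise the order isomorphism is $\Sigma_1$ by recursion. Then $\eta\mapsto\vartheta_{j(\nu(\eta))}$ is a reduction.
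\end{proof}

Here $\kappa$-$\Delta^1_1$ cannot be improved to $\kappa$-Borel, because $\cong_{\mathcal T}$ is never $\kappa$-Borel for a non-classifiable $\mathcal T$ \cite[Section 4]{HMV}.

\begin{cor}
Let $\kappa=\omega_1$. If ZFC is consistent, then each of the following is consistent with ZFC together with $2^\omega=2^{\omega_1}=\omega_2$.
\begin{enumerate}
\item Isomorphism of structures of size $\aleph_1$ is $\omega_1$-$\Delta^1_1$.
\item The orbit of some structure of size $\aleph_1$ is $\omega_1$-$\Sigma^1_1$-complete.
\end{enumerate}
Moreover, ZFC proves that (1) implies $\mathfrak p=\omega_1<\mathfrak b$.
\end{cor}

\begin{proof}
The consistency of (1) follows from Corollary~\ref{conseq}. For (2), add $\omega_2$ Cohen reals to $L$. Then $\mathfrak b=\omega_1$ and Theorem~\ref{complete}(1) applies. The last statement follows from Theorem~\ref{complete}, since complete sets are not $\omega_1$-$\Delta^1_1$.
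\end{proof}

\section{Open questions}

\begin{enumerate}
\item Can isomorphism of structures of size $\aleph_1$ be neither $\omega_1$-$\Delta^1_1$ nor complete?
\item Is it complete in the Hechler model, or in the Laver model? Theorem~\ref{complete} covers neither.
\item Does Theorem~\ref{main} have an analogue for singular $\kappa$?
\item The first question of \cite{HMV} is about Borel orbits, which the results above do not characterize. In the model of Theorem~\ref{main}, which classifiable theories have only $\kappa$-Borel orbits?
\end{enumerate}

\end{document}
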